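\documentclass[aps,prx,preprint,amsmath,amssymb]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Adiabatic and entropic barriers in the discrete nonlinear Schr\"odinger equation:\\ Rigorous bounds for the Hamiltonian dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tall breathers of the discrete nonlinear Schr\"odinger equation hardly exchange mass with a thermal background, and this is believed to obstruct equilibration above the critical energy density $\eps_c=2$. Rigorous time scales have been obtained for a Brownian substitute of the dynamics. We treat the Hamiltonian equation itself, with arbitrary hopping, on any graph of bounded degree. In the microcanonical ensemble on $N$ sites with $\eps>2$, the condensate stays on its site for a time at least $\exp\{(\sqrt2-1)\sqrt{N(\eps-2)}+cN^{1/5}(\ln N)^{4/5}\}$. The first term is the entropic barrier of the Brownian model, and the second is dynamical. A breather of mass $b$ on a Gibbs background keeps its mass for a time at least $\exp\{c(b\ln b)^{1/2}\}$ at infinite temperature and $\exp\{c(b\ln b)^{2/3}\}$ at finite temperature, uniformly in the volume. Both results rest on an adiabatic invariant, whose existence was conjectured by Iubini \emph{et al.} We also determine the high-frequency tail of the thermal spectrum, including the constant in the exponent. It has the same two stretched-exponential forms. We therefore conjecture that the breather exponents have the correct order, and that the exponential law seen in simulations is not asymptotic.
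\end{abstract}

\maketitle

\section{Introduction}

Statistical mechanics says which state an isolated system should reach, but not how long this takes. For a deterministic many-body system the second question is much harder, and one often answers it for a random dynamics with the same conservation laws. Such a substitute detects the barriers contained in the equilibrium measure, namely the narrow passages of phase space. It misses the approximate conservation laws that a Hamiltonian flow acquires when a few degrees of freedom move much faster than the rest.

The discrete nonlinear Schr\"odinger equation (DNLSE) has barriers of both kinds. Above a critical energy density, equilibrium consists of an infinite-temperature background and one site, the \emph{condensate}, which holds the excess energy \cite{Rasmussen,Rumpf,Chatterjee,Gradenigo}. Simulations in this region relax extremely slowly \cite{Iubini13,Mithun}. Arezzo and Scardicchio \cite{AS} replaced the hopping by Brownian motion on the microcanonical surface. They proved that the equilibration time is $e^{\Theta(\sqrt N)}$, because the condensate must pass through a narrow \emph{neck} to change site. They left open whether this holds for the DNLSE itself.

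The second barrier was found numerically by Iubini, Chirondojan, Oppo, Politi and Politi \cite{Iubini19}. A breather of mass $b$ on a thermal background survives for a time which they fitted by $e^{0.91b}$, although entropy favours its decay. They conjectured that an adiabatic invariant is responsible. Its first orders were computed in \cite{PPI}, for a model in which the breather does not act back on the background. How this effect is related to the entropic one is a second question raised in \cite{AS}.

The available Hamiltonian results concern other regimes. Nekhoroshev theorems for localized excitations \cite{BFG,Bambusi} need a background close to rest. Estimates uniform in the volume need low temperature or weak coupling \cite{CM,DRH}, or bounded local interactions \cite{ADHH}. The closest result is that of Chatterjee and Kirkpatrick \cite{CK}. They used an invariant measure to show that a localized mode stays on its site, in a scaling where it carries a finite fraction of the mass, so that in our units the energy is of order $N^2$.

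Here we establish both barriers for the Hamiltonian flow, at finite densities and with no small coupling, and we show that for the condensate their effects multiply. We prove lower bounds on the lifetimes only. Upper bounds for typical data would require ergodic properties of the flow, which we do not address.

Section~\ref{sec:model} states the results. Section~\ref{sec:static} collects the equilibrium estimates and explains the exponents. The adiabatic invariant is constructed in Section~\ref{sec:invariant} and applied in Section~\ref{sec:life}. Section~\ref{sec:spectrum} computes the spectrum of the background.

\section{The model and the results}\label{sec:model}

Let $G$ be a graph with $N$ sites and degrees at most $D$, and fix a real $\varkappa\ne0$. With $q_j=|\psi_j|^2$, the DNLSE is
\begin{equation}
i\dot\psi_j=2q_j\psi_j-\varkappa\sum_{l\sim j}\psi_l .
\end{equation}
It preserves Lebesgue measure and the two quantities
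\[
Q=\sum_jq_j,\qquad H=\sum_jq_j^2-\varkappa\sum_{\langle j,l\rangle}(\bar\psi_j\psi_l+\bar\psi_l\psi_j).
\]
We will use the bound
\begin{equation}\label{eq:speed}
|\dot q_j|\le|\varkappa|\sum_{l\sim j}(q_j+q_l).
\end{equation}
Constants $c,C>0$ and error terms may depend on $\varkappa$, $D$ and the other fixed parameters. They are uniform in the graph.

\emph{The condensate.} Fix $\eps>2$ and put $a=\sqrt{\eps-2}$. Let $\mu$ be the invariant probability measure proportional to $\delta(Q-N)\,\delta(H-\eps N)\,d\psi$. It is defined by the coarea formula on the regular part of the level set, and $H$ includes the hopping. Let $x_1\ge x_2\ge x_3$ be the three largest occupations. The site of the largest cannot change before the time
\[
\tau=\inf\{t\ge0:\ x_1(t)=x_2(t)\}.
\]

\begin{theorem}[lifetime of the condensate]\label{thm:cond}
For $N$ large, $|x_1-a\sqrt N|+x_2\le C\ln N$ with $\mu$-probability at least $1-1/N$. Moreover, for all $t\ge0$,
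\begin{equation}
\mu(\tau\le t)\le e^{-c\sqrt N}+t\,\exp\bigl\{-(\sqrt2-1)\,a\sqrt N-cN^{1/5}(\ln N)^{4/5}\bigr\}.
\end{equation}
\end{theorem}

On a torus every site is equally likely to carry the condensate, so time averages cannot reproduce the ensemble before $\tau$. For the Brownian motion, Ref.~\cite{AS} proves the lower bound $(\sqrt2-1)a\sqrt N-O(\ln N)$ on the logarithm of the equilibration time and predicts that it is exact. The Hamiltonian lifetime exceeds that prediction by more than any power of $N$.

\emph{A breather on a thermal background.} Let $\nu\propto e^{-\beta H-\eta Q}d\psi$ be a Gibbs measure, with either $\beta=0$, $\eta>0$, or $\beta>0$, $\eta\in\mathbb R$. Put $(\alpha,\gamma)=(1,\eta)$ in the first case and $(\alpha,\gamma)=(2,\beta)$ in the second, and define
\begin{equation}\label{eq:R}
\cR(\Omega)=\begin{cases}(2\eta\,\Omega\ln\Omega)^{1/2},&\beta=0,\\ (3\beta/4)^{1/3}\,(\Omega\ln\Omega)^{2/3},&\beta>0.\end{cases}
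\end{equation}
Fix a site $0$. Under the law $\nu_b$, the occupation $q_0$ is uniform in $[b,b+1]$, its phase is uniform, and the other sites independently follow the Gibbs measure of $G\setminus\{0\}$. This initial condition is far from equilibrium.

\begin{theorem}[lifetime of a breather]\label{thm:breather}
For every $c_*<1/2$ there is $b_0=b_0(c_*,\beta,\eta,\varkappa,D)$ such that, for $b\ge b_0$, all $N$ and all $t\ge0$,
\begin{equation}
\nu_b\Bigl(\sup_{0\le s\le t}|q_0(s)-q_0(0)|>b^{-1/5}\Bigr)\le(1+t)\,e^{-c_*\cR(b)} .
\end{equation}
\end{theorem}

\emph{The spectrum of the background.} Define the spectral measure $\rho$ of the field by
\[
\nu\bigl(\bar\psi_0(0)\,\psi_0(t)\bigr)=\int e^{-i\omega t}\rho(d\omega).
\]

\begin{theorem}[high-frequency tail]\label{thm:spectrum}
If the site $0$ has at least one neighbour, then
\begin{equation}
\ln\rho\bigl([\Omega,\infty)\bigr)=-(1+o(1))\,\cR(\Omega)\qquad(\Omega\to\infty),
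\end{equation}
uniformly in the graph. The same holds for $\rho(|\omega|\ge\Omega)$.
\end{theorem}

The right side depends neither on the hopping nor on the dimension. The decay is slower than the exponential decay that bounds the spectra of spin systems \cite{Parker}. It is faster than the power law reported in \cite{PPI} for a chain attached to a Langevin bath.

A breather rotates with frequency $2b$, so the golden rule suggests that it exchanges mass at a rate $e^{-\cR(2b)}$. We do not prove the golden rule. Theorem~\ref{thm:breather} shows that the resulting lifetime is a true lower bound, up to a universal factor in the exponent.

\section{The equilibrium measures}\label{sec:static}

\subsection{Tails and areas}

\begin{lemma}\label{lem:tail}
For every $\gamma'<\gamma$ and every site, $\nu(e^{\gamma'q_j^\alpha})\le C_{\gamma'}$.
\end{lemma}

The proof is in Appendix~\ref{app:tail}. For the microcanonical measure we use the scales
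\begin{equation}\label{eq:scales}
b=a\sqrt{N/2},\qquad M=b^{3/5}(\ln b)^{1/5},\qquad n=\frac{M^4}{b^2}=\frac{b\ln b}{M},\qquad \sigma=\frac{\sqrt n}{1000}.
\end{equation}
Thus $\ln N\ll\sigma\ll n\ll M\ll b$, and $n$ is of order $N^{1/5}(\ln N)^{4/5}$. At the neck, two sites of mass $b$ share the excess energy $2b^2=a^2N$. Consider the regions
\begin{gather*}
\cN=\{x_1+x_2>2b-6\sigma\},\qquad B_1=\{x_1<b-\sigma\},\\
B_2=\cN\cap\bigl(\{x_1-x_2>M/2\}\cup\{x_3>M/2\}\bigr).
\end{gather*}

\begin{proposition}[areas near the neck]\label{prop:areas}
For $N$ large the first assertion of Theorem~\ref{thm:cond} holds, and
\[
\mu(\cN)\le e^{-(\sqrt2-1)a\sqrt N+8\sigma},\qquad \mu(B_1\cup B_2)\le e^{-(\sqrt2-1)a\sqrt N-cn}.
\]
\end{proposition}

The proof, in Appendix~\ref{app:areas}, extends the tilting argument of \cite{AS} to the full Hamiltonian.

\subsection{The landscape: resonances and the neck}

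This subsection is heuristic and is not used in the proofs.

A background site has occupation $q$ with probability about $e^{-\gamma q^\alpha}$, and it then rotates with frequency $2q$. The coupling to a neighbour produces harmonics, of which the $k$th has amplitude about $q^{-k}$. The frequency $\Omega$ is reached for $k=\Omega/2q$. The spectral weight there is thus governed by
\[
\min_{q\ge e}\Bigl\{\gamma q^\alpha+\frac{\Omega\ln q}{q}\Bigr\}\sim\cR(\Omega).
\]
Resonances of this type with $k=2,3$ were observed in \cite{Iubini19}. At fixed $k$ the cost is at least linear in $\Omega$. The optimal $k$ grows with $\Omega$, and this makes the cost sublinear.

At the neck the two large sites can resonate with each other, so only their total mass is protected. If they are adjacent and their masses differ by $M$, the harmonics of their beat reach the frequency $2b$ at a cost of order $b\ln b/M$. The imbalance draws an energy of order $M^2$ from the background, at a Gaussian cost of order $M^4/N$. Equating the two costs gives \eqref{eq:scales}.

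\section{The adiabatic invariant}\label{sec:invariant}

Let $S$ be a set of sites and $I=\sum_{j\in S}q_j$. We treat two cases together:
\begin{itemize}
\item[(A)] $|S|=1$, $\ b^{1/4}\le M\le b^{1/2}\ln b$, and $\lambda\in(0,\frac12)$ is fixed;
\item[(B)] $|S|=2$, $\ M=b^{3/5}(\ln b)^{1/5}$, and $\lambda=\frac1{10}$.
\end{itemize}

\begin{proposition}[the invariant]\label{prop:inv}
Fix $0<\theta\le\frac1{10}$ and put $Y=2\lambda b\ln M/M$, $r=\lceil\theta Y\rceil$. Let $U$ be the set of configurations with
\[
|q_j-b|\le M/2\quad(j\in S),\qquad q_j\le M\quad(1\le\dist(j,S)\le r+1).
\]
For $b\ge b_0(\lambda,\theta,\varkappa,D)$ there is a smooth real function $J$, defined near $U$, such that on $U$
\begin{equation}\label{eq:inv}
|J-I|\le C\sqrt{M/b},\qquad |\dot J|\le e^{-(1-5\theta)Y}.
\end{equation}
\end{proposition}

Nothing is assumed beyond distance $r+1$. The proof is an averaging over one fast phase, as in Neishtadt's theorem \cite{Neishtadt}. The remainder in such a scheme is set by how far the slow motion can be continued in complex time \cite{Treschev}. Our domains allow the amplitudes to grow by a power of $M$ while the occupations stay of order $M$. This gives a time of order $\ln M/M$, whatever the number of sites. Throughout the section $b$ is large and $\delta=(\ln b)^{-2}$.

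\subsection{The complex domains}

For $j\in S$ write $\psi_j=\sqrt{I_j}\,e^{-i\phi_j}$. For $j\notin S$ treat $u_j=\psi_j$ and $v_j=\bar\psi_j$ as independent complex variables. Then $\dot f=\{f,H\}$, where
\[
\{f,g\}=\sum_{j\in S}(\partial_{\phi_j}f\,\partial_{I_j}g-\partial_{I_j}f\,\partial_{\phi_j}g)-i\sum_{j\notin S}(\partial_{u_j}f\,\partial_{v_j}g-\partial_{v_j}f\,\partial_{u_j}g).
\]
We write $\Phi^t_g$ for the flow of $g$. We also replace $\varkappa$ by a complex parameter $z$ with $|z|<e^{1/\theta}|\varkappa|$.

All functions constructed below are invariant under the global phase rotation, so they commute with $Q$. We may therefore use $H-MQ$ in place of $H$. Up to a constant, $H-MQ=h+K+W$. Here $W$ is the hopping between $S$ and its complement, and
\[
h=\frac{I^2}{|S|}-MI,\qquad K=\sum_{j\in S}\Bigl(I_j-\frac I{|S|}\Bigr)^2+\sum_{j\notin S}\Bigl(u_jv_j-\frac M2\Bigr)^2+(\text{remaining hopping}).
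\]
Note that $\{K,I\}=0$.

For $0\le s\le1$ put $w_s=1+(1+\theta s)M/2$ and $R_s=2M^{1/2+\lambda s}$. Let $\ell=1$ in case (A) and $\ell=\lambda\ln M$ in case (B). The domain $\cD_s$ is given by
\begin{equation}\label{eq:domain}
\begin{aligned}
&|I_j-b|<w_s,&&|\mathrm{Im}\,\phi_j|<1+s\ell&&(j\in S),\\
&|u_jv_j-M/2|<w_s,&&|u_j|,|v_j|<R_s&&(j\notin S).
\end{aligned}
\end{equation}
It is a product of connected one-site domains. Let $\|f\|_s$ be the supremum of $|f|$ over $\cD_s$ and over $z$. On $\cD_1$ the frequency $\omega=h'(I)$ satisfies
\[
\mathrm{Re}\,\omega\ge\omega_-:=2b-3M\ge b,
\]
and the amplitudes $\sqrt{I_j}e^{\pm i\phi_j}$ are bounded by $A=C\sqrt b\,e^{\ell}$. For some $c_0=c_0(\lambda)\in(0,\frac14)$,
\begin{equation}\label{eq:small}
AR_1\le b^{1-c_0},\qquad R_1\le Mb^{-c_0},\qquad A^2\le Mb^{1-c_0},\qquad\text{and in (B)}\quad A\le Mb^{-c_0}.
\end{equation}
Indeed $AR_1\le b^{3/4+\lambda/2+o(1)}$ in case (A), while $A=b^{0.56+o(1)}$ and $R_1=b^{0.36+o(1)}$ in case (B).

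Since $2R_1\le\theta M/2$, the polydisc of radius $\delta$ around a point of $\cD_{s-\delta}$ lies in $\cD_s$. Apply Cauchy's estimate along complex lines in this polydisc. It shows that the \emph{sum} of the moduli of all first derivatives of $f$ is at most $\|f\|_s/\delta$ on $\cD_{s-\delta}$. Hence, with no dependence on $N$,
\begin{equation}\label{eq:cauchy}
\|\{f,g\}\|_{s-\delta}\le\delta^{-2}\|f\|_s\|g\|_s .
\end{equation}
Also, if $\|\chi\|_s\le\delta^2$, then $\Phi_\chi^t$ is defined on $\cD_{s-2\delta}$ for $|t|\le1$, and it moves each coordinate by at most $\|\chi\|_s/\delta\le\delta$. Differentiating $(F+tP)\circ\Phi^t_\chi$ gives
\begin{equation}\label{eq:lie}
(F+P)\circ\Phi^1_\chi=F+\int_0^1\bigl(P+\{F,\chi\}+t\{P,\chi\}\bigr)\circ\Phi^t_\chi\,dt .
\end{equation}
Finally, let $f^{(k)}$ be the Fourier components of $f$ under the flow of $I$. They satisfy $\{f^{(k)},I\}=ikf^{(k)}$, $\|f^{(k)}\|_s\le\|f\|_s$ and $\|f^{(k)}\|_{s-\delta}\le e^{-|k|\delta}\|f\|_s$.

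\begin{lemma}[the slow flow]\label{lem:flow}
Let $Z$ be holomorphic on $\cD_s$, with each first derivative bounded by $\delta M$. Put $\Lambda=(1+2\theta)M/(\lambda\ln M)$. For complex $|t|\le T\le s/\Lambda$, the flow $\Phi^t_{K+Z}$ maps $\cD_{s-\Lambda T}$ into $\cD_s$.
\end{lemma}

\begin{proof}
It suffices to check, on each $\cD_{s'}$ with $s'\le s$, that every quantity in \eqref{eq:domain} moves more slowly than $\Lambda$ times the $s'$-derivative of its bound. First,
\[
|\dot u_j|,|\dot v_j|\le(2w_1+C)R_{s'}+\delta M<(1+2\theta)MR_{s'}=\Lambda\,\partial_{s'}R_{s'}.
\]
The on-site term conserves $u_jv_j$, so this product moves with speed at most $CR_1^2+2R_1M$. Next, $|\dot I_j|\le M$ in case (A) and $|\dot I_j|\le CA^2+M$ in case (B). By \eqref{eq:small} these speeds are $O(M^2b^{-c_0})$, which is less than $\Lambda\theta M/2$. Finally $|\dot\phi_j|\le\delta M<\Lambda$ in case (A), and in case (B)
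\[
|\dot\phi_j|\le2w_1+CA^2/b+\delta M<(1+2\theta)M=\Lambda\ell .\qedhere
\]
\end{proof}

\subsection{Step 1: removing the direct coupling}

We have $W=W^{(1)}+W^{(-1)}$. The function $\chi_*=(W^{(1)}-W^{(-1)})/(i\omega)$ satisfies $\{h,\chi_*\}=-W$ and $\|\chi_*\|_1\le CAR_1/b\le Cb^{-c_0}$. Lemma~\ref{lem:flow} with $Z=0$ and Cauchy's estimate in $t$ give
\[
\|\{K,\chi_*\}\|_{1-\delta}\le\Lambda\|\chi_*\|_1/\delta .
\]
Direct differentiation gives $\|\{W,\chi_*\}\|_1\le C(A^2/b+A^2R_1^2/b^2)$. By \eqref{eq:lie} and \eqref{eq:small},
\begin{equation}
(h+K+W)\circ\Phi^1_{\chi_*}=h+K+P_0,\qquad \|P_0\|_{1-2\delta}\le E_0:=Mb^{-c_0/2}.
\end{equation}

\subsection{Step 2: averaging in imaginary time}

Choose $y_0\in[\frac18\ln b,\frac14\ln b]$ and an integer $m_*=O(\ln b)$ so that the numbers $y_m=(3/2)^my_0$ satisfy
\[
\sum_{m<m_*}y_m=(1-3\theta)Y .
\]
This is possible because $b^{1/3}\le Y\le b$ and consecutive partial sums eventually have ratio less than $2$. Put $s_0=1-2\delta$ and
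\[
T_m=y_m/\omega_-,\qquad s_{m+1}=s_m-3\delta-\Lambda T_m,\qquad E_{m+1}=E_me^{-(1-\theta)y_m}.
\]
Then $\Lambda\sum_{m<m_*}T_m=(1+2\theta)(1-3\theta)\,2b/\omega_-\le1-\theta$ and $m_*\delta=o(1)$, so $s_{m_*}\ge\theta-o(1)$. Since $\sum_{j<m}y_j=2(y_m-y_0)$, we also have
\begin{equation}\label{eq:Em}
\sum_mE_m\le2E_0,\qquad E_m\le Mb^{1/4}e^{-y_m}\le b\,\delta^3e^{-y_m}.
\end{equation}

We show by induction that $m$ further transformations bring the Hamiltonian, on $\cD_{s_m}$, to the form
\[
h+K+\sum_{j<m}P_j^{(0)}+P_m,\qquad\|P_m\|_{s_m}\le E_m .
\]
Assume this for $m$, and let $K'=K+\sum_{j\le m}P_j^{(0)}$ and $P=P_m-P_m^{(0)}$. Then $K'$ commutes with $I$. On $\cD_{s_m-\delta}$ the derivatives of $K'-K$ are at most $2E_0/\delta\le\delta M$. By Lemma~\ref{lem:flow}, the functions
\[
g_k(t)=e^{ik\omega t}\,P_m^{(k)}\circ\Phi^t_{K'},\qquad|t|\le T_m,
\]
are defined on $\cD_{s'}$, where $s'=s_m-\delta-\Lambda T_m$. They satisfy $\{g_k,h+K'\}=\partial_tg_k$. With $t_k=i\sgn(k)T_m$, put
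\[
\chi_m=-\sum_{k\ne0}\int_0^{t_k}g_k(t)\,dt,\qquad V=\sum_{k\ne0}g_k(t_k).
\]
Then $P+\{h+K',\chi_m\}=V$, and
\[
\|\chi_m\|_{s'}\le\sum_{k\ne0}\frac{e^{-|k|\delta}E_m}{|k|b}\le\frac{2E_m}{b\delta}\le\delta^2,\qquad \|V\|_{s'}\le\sum_{k\neq0}e^{-|k|y_m}E_m\le3e^{-y_m}E_m .
\]
By \eqref{eq:lie}, composition with $\Phi^1_{\chi_m}$ gives $h+K'+P_{m+1}$. By \eqref{eq:cauchy} and \eqref{eq:Em},
\[
\|P_{m+1}\|_{s_{m+1}}\le3e^{-y_m}E_m+\frac{4E_m^2}{b\delta^3}\le7e^{-y_m}E_m\le E_{m+1}.
\]
This closes the induction.

Let $\Psi=\Phi^1_{\chi_*}\circ\Phi^1_{\chi_0}\circ\dots\circ\Phi^1_{\chi_{m_*-1}}$. Each factor and its inverse move coordinates by at most $\delta$. Hence $\Psi^{-1}$ maps $\cD_{\theta/2}$ into $\cD_{s_{m_*}-\delta}$. The function $\tilde J=I\circ\Psi^{-1}$ satisfies $\{\tilde J,H\}=\{I,P_{m_*}\}\circ\Psi^{-1}$, so
\begin{equation}\label{eq:Jtilde}
\|\tilde J-I\|_{\theta/2}\le1,\qquad\|\{\tilde J,H\}\|_{\theta/2}\le E_{m_*}/\delta\le Me^{-(1-4\theta)Y}.
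\end{equation}

At real points of $\cD_0$, with $z=\varkappa$, the first bound improves. The flow of $\chi_*$ is real and keeps $q_j\le2M$ for $j\notin S$. It therefore changes $I$ by at most $\sup|W/\omega|\le C\sqrt{M/b}$. The other factors change $I$ by at most $8E_0/(b\delta^2)\le M/b$ in total. Thus $|\tilde J-I|\le C\sqrt{M/b}$ at these points.

\subsection{Step 3: localisation}

Call $f$ \emph{local} if, for every $j\notin S$, the derivatives $\partial_{u_j}f$ and $\partial_{v_j}f$ are $O(z^{\dist(j,S)})$ as $z\to0$. Functions of $I$ are local, and so is $W$. Sums, products, brackets and Fourier components of local functions are local.

If $f$ is local, so is $\{f,K\}$. Indeed $\partial_{u_j}\{f,K\}=\{\partial_{u_j}f,K\}+\{f,\partial_{u_j}K\}$, and $\partial_{u_j}K$ is a function of $(u_j,v_j)$ plus $z$ times a sum of neighbouring variables. The same holds for $\partial_{v_j}$. Expanding in powers of $t$, we see that composition with each of the flows used above preserves locality. By induction $\tilde J$ is local.

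Let $J$ be the Taylor polynomial of degree $r$ of $\tilde J$ in $z$, evaluated at $z=\varkappa$. It depends only on the sites within distance $r$ of $S$. By \eqref{eq:Jtilde} and Cauchy's estimate in $z$,
\[
|J-\tilde J|\le\sum_{k>r}e^{-k/\theta}\le e^{-Y}\quad\text{on }\cD_{\theta/2}.
\]
The components of the vector field of $H$ are at most $b^2$ there. Hence $|\{J-\tilde J,H\}|\le b^2e^{-Y}/\delta$ on $\cD_0$. Since $Y\gg\ln b$, the real part of $J$ satisfies \eqref{eq:inv} at real points of $\cD_0$.

Neither $J$ nor $\{J,H\}$ depends on the sites beyond distance $r+1$. Setting those amplitudes to zero maps $U$ into $\cD_0$. This proves Proposition~\ref{prop:inv}. \qed

\section{Completion of the lifetime bounds}\label{sec:life}

\subsection{The condensate}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
We use the scales \eqref{eq:scales}. As in \cite{CK}, invariance of the measure lets us exclude rare sets along a trajectory. By \eqref{eq:speed}, no occupation changes by more than $1$ between consecutive points of a time grid of spacing $c/N$. Let $\cG$ be the event that the trajectory starts outside $\cN$ and avoids $B_1\cup B_2$ at all grid times in $[0,t]$. Then
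\begin{equation}\label{eq:Gc}
\mu(\cG^c)\le\mu(\cN)+(1+CNt)\,\mu(B_1\cup B_2).
\end{equation}

Suppose that $\cG$ occurs and $\tau\le t$. At time $\tau$ we have $x_1+x_2=2x_1\ge2b-2\sigma-2$. So there is an interval $[t_1,t_2]\subset[0,t]$ on which $x_1+x_2$ goes from $2b-5\sigma$ to $2b-3\sigma$ and stays between these values.

For each time in this interval, the configuration at the preceding grid time lies in $\cN\setminus B_2$. Hence, throughout the interval,
\[
|x_1-b|\le M/2,\qquad|x_2-b|\le M/2,\qquad x_3\le M .
\]
By continuity, the two largest occupations stay on one pair of sites $S$. Apply Proposition~\ref{prop:inv}(B) with $\theta=\frac1{10}$. The function $J$ changes by at least $2\sigma-o(1)\ge1$, while $|\dot J|\le e^{-Y/2}\le e^{-n/20}$. Therefore $t_2-t_1\ge e^{n/20}$.

The trajectory thus spends a time at least $e^{n/20}$ in $\cN$. The expected time spent in $\cN$ during $[0,t]$ is $t\mu(\cN)$. Markov's inequality gives
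\[
\mu(\cG\cap\{\tau\le t\})\le t\,\mu(\cN)\,e^{-n/20}.
\]
Add \eqref{eq:Gc} and use Proposition~\ref{prop:areas}, recalling that $\sigma=o(n)$.
\end{proof}

\subsection{The breather}

The law $\nu_b$ is not invariant. However, as long as $J$ is conserved, the background receives too little energy to change its Gibbs weight appreciably.

\begin{proof}[Proof of Theorem~\ref{thm:breather}]
Let $M$ be the large solution of $\gamma M^\alpha=b\ln M/M$, and now let $n$ denote this common value. Then $M^{\alpha+1}\sim b\ln b/((\alpha+1)\gamma)$, so case (A) applies. Comparison with \eqref{eq:R} gives $n\ge(\frac12-o(1))\cR(b)$.

Take $\theta$ small and $\lambda=\frac12-\theta$, so that $|\dot J|\le e^{-(1-7\theta)n}$ on $U$. The set $\mathcal B=\{j:1\le\dist(j,0)\le r+1\}$ has at most $e^{C_D\theta n}$ sites, where $C_D=2\ln(D+1)$. We prove the bound
\begin{equation}\label{eq:goal}
(1+t)\,e^{-(1-(C_D+8)\theta)n},
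\end{equation}
which suffices since $\theta$ is arbitrary. We may assume $t\le e^{(1-8\theta)n}$.

Let $\tau'$ be the exit time from $\{|q_0-b|<2,\ q_j<M\ \forall j\in\mathcal B\}$. If $\tau'>0$, then \eqref{eq:inv} gives, for $s\le\min(t,\tau')$,
\begin{equation}\label{eq:frozen}
|q_0(s)-q_0(0)|\le C\sqrt{M/b}\le b^{-1/5}.
\end{equation}
It remains to bound the probability that $\tau'\le t$. By \eqref{eq:frozen}, such an exit requires $q_j\ge M$ for some $j\in\mathcal B$. Then either $q_j(0)\ge M-1$, or $q_j$ crosses $[M-1,M]$. With $f_j=|\dot q_j|\one_{\{q_j\ge M-1\}}$,
\begin{equation}\label{eq:flux}
\nu_b(\tau'\le t)\le\sum_{j\in\mathcal B}\Bigl[\nu_b(q_j\ge M-1)+\int_0^t\nu_b\bigl(f_j(\psi(s))\one_{\{s<\tau'\}}\bigr)\,ds\Bigr].
\end{equation}

Write $H=q_0^2+W+H'$ and $Q=q_0+Q'$, and let $g\propto e^{-\beta H'-\eta Q'}$ be the Gibbs density of $G\setminus\{0\}$. Before time $\min(t,\tau')$ we have $|W|\le C\sqrt{bM}$. By \eqref{eq:frozen} and the conservation laws, $Q'$ has then changed by at most $1$, and $H'$ by at most $C\sqrt{bM}$. If $\beta>0$, then $bM=\beta M^4/\ln M$, so $\sqrt{bM}=o(n)$. In both cases, therefore, $g(\psi(0))\le e^{o(n)}g(\psi(s))$. Liouville's theorem gives
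\[
\nu_b\bigl(f_j(\psi(s))\one_{\{s<\tau'\}}\bigr)\le e^{o(n)}\int_{|q_0-b|<2}f_j\,g\,d\psi\le e^{-n+o(n)}.
\]
The last step uses \eqref{eq:speed}, H\"older's inequality and Lemma~\ref{lem:tail}. The first term in the bracket of \eqref{eq:flux} obeys the same bound. Summing over $\mathcal B$ proves \eqref{eq:goal}.
\end{proof}

\section{The spectrum of the background}\label{sec:spectrum}

We prove Theorem~\ref{thm:spectrum} through the moments of $\rho$. The generator $\cL f=i\dot f$ is self-adjoint on $L^2(\nu)$. Polynomials lie in its domain, and $\rho$ is its spectral measure in the vector $\psi_0$. We now write $u_j=\psi_j$, $v_j=\bar\psi_j$ and $q_j=u_jv_j$ at all sites.

The \emph{charge} of a monomial is the vector $m$ with $m_j=\deg_{u_j}-\deg_{v_j}$. We have $\cL=\cL_0+\cL_1$. Here $\cL_0$ multiplies a monomial by $2m\cdot q$, and $\cL_1$ is the derivation with
\[
\cL_1u_j=-\varkappa\sum_{l\sim j}u_l,\qquad\cL_1v_j=\varkappa\sum_{l\sim j}v_l .
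\]
Each term of $\cL_1$ moves one unit of charge along an edge.

For a large even integer $n$ put
\[
\bar q=\Bigl(\frac{2n}{\alpha\gamma}\Bigr)^{1/\alpha},\qquad\bar k=\Bigl\lceil\frac n{\ln\bar q}\Bigr\rceil,\qquad\omega_n=2\bar k\bar q,\qquad p=1+\frac1\alpha .
\]
Substitution in \eqref{eq:R} gives $\cR(\omega_n)\sim2pn$. Also $\omega_{n+2}/\omega_n\to1$.

\subsection{Expansion in the hopping and upper bound}

\begin{lemma}\label{lem:words}
Let $n_1+n_2\le2n$, and let $P_k$ be the part of $(\cL+\Omega)^{n_2}\cL^{n_1}u_0$ of degree $k$ in $\varkappa$. Then $P_k=\sum_\iota c_\iota F_\iota$ with $\sum_\iota|c_\iota|\le\binom{2n}k(Cn)^k$. Each $F_\iota$ involves at most $k+1$ sites, all within distance $k$ of $0$. If $q_*>0$ bounds $|u_j|^2$, $|v_j|^2$ and $|q_j-q_l|$ on these sites, then
\[
|F_\iota|\le\sqrt{q_*}\;\xi^{n_1-k}(\xi+|\Omega|)^{n_2},\qquad\xi=2(k+1)q_* .
\]
\end{lemma}

\begin{proof}
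There are at most $\binom{2n}k$ choices of the steps at which $\cL_1$ acts. Fix one. Every charge that occurs arises from a unit charge at $0$ by at most $k$ moves. Hence $\sum_j|m_j|\le2k+1$ and $|2m\cdot q|\le\xi$.

At each stage, every term is one letter $u_j$ times at most $2n$ factors of the types
\[
2m\cdot q,\qquad2m\cdot q+\Omega,\qquad(k+1)u_jv_l .
\]
Indeed, $\cL_0$ and $\cL_0+\Omega$ append a factor of the first or second type. By Leibniz's rule, $\cL_1$ replaces the letter by a combination of letters, or one factor by a combination of factors of the third type. The moduli of the coefficients in each combination sum to at most $C$, and each resulting term has at most one new site.

At the end there are $n_1+n_2-k$ factors. At most $n_2$ are of the second type and are bounded by $\xi+|\Omega|$. The others are bounded by $\xi$.
\end{proof}

Put $x=x(k)=(k+1)/\bar k$, so that $\xi=x\omega_n$ when $q_*=\bar q$. Uniformly in $k\le2n$,
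\begin{equation}\label{eq:hk}
\binom{2n}k\Bigl(\frac{Cn}{x\omega_n}\Bigr)^k\le\Bigl(\frac{C'n}{k+1}\Bigr)^{2k}\bar q^{-k}\le e^{-nx+o(n)(1+x)} .
\end{equation}
This holds for any constant $C$, so further factors $C^k$ are harmless.

Take $n_1=n$ and $n_2=0$. At real points we may take for $q_*$ the largest of the $k+1$ occupations involved. Lemma~\ref{lem:tail} gives $\nu(q_j^y)\le C_{\gamma'}(y/e\alpha\gamma')^{y/\alpha}$ for every $\gamma'<\gamma$. Hence $\nu(q_j^y)\le e^{o(n)}(\bar qe^{-1/\alpha})^y$ for $1\le y\le2n+1$. By Lemma~\ref{lem:words} and \eqref{eq:hk},
\[
\|\cL^n\psi_0\|_{L^2(\nu)}\le(\omega_ne^{-1/\alpha})^n\sum_{k\le n}x^ne^{-nx+o(n)(1+x)}\le\omega_n^n\,e^{-pn+o(n)} .
\]
Markov's inequality gives $\rho(|\omega|\ge\omega_n)\le e^{-2pn+o(n)}$, that is,
\begin{equation}\label{eq:upper}
\rho(|\omega|\ge\Omega)\le e^{-(1-o(1))\cR(\Omega)} .
\end{equation}

\subsection{Lower bound}

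We study $P^\Omega=(\cL+\Omega)^n\cL^{n/2}\psi_0$ with $\Omega$ near $\omega_n$. The shift selects positive frequencies. As in lower bounds on operator growth in spin models \cite{Cao}, we isolate a sum of terms with a common sign. We then use analyticity to show that the other terms cannot cancel it. Put
\[
\cM=\omega_n^{3n/2}\,2^ne^{-n}.
\]

\emph{Step 1: reduction to one variable.} Let $1$ be a neighbour of $0$, and let $C_1,L$ be large constants. Let $\cG$ be the event that, for $j\ne0,1$,
\[
q_j\le C_1\bar q\ \text{ if }\dist(j,0)\le2n,\qquad q_j\le\bar q(\ln n)^{-1/4}\ \text{ if }\dist(j,0)\le L\bar k .
\]
By Lemma~\ref{lem:tail}, $\nu(q_j>y\bar q)\le Ce^{-y^\alpha n/\alpha}$. A union bound shows that $\nu(\cG)\to1$ for some $C_1$ and every fixed $L$.

Fix the sites other than $0,1$ in $\cG$, and fix $y_0\in[1-1/n,1]$ and $y_1\in[1,2]$. Set
\[
\psi_0=\sqrt{ty_0\bar q}\;e^{i\vartheta_0},\qquad\psi_1=\sqrt{ty_1\bar q/\ln n}\;e^{i\vartheta_1},\qquad\Omega=t\omega_n .
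\]
Consider the Fourier coefficient of $e^{i(\bar k+1)\vartheta_0-i\bar k\vartheta_1}$ in $P^\Omega$. Only the $P_k$ with $k\ge\bar k$ contribute, because $\bar k$ units of charge must be moved. If $\Omega$ has degree $1$ and each letter has degree $\frac12$, then $P_k$ is homogeneous of degree $3n/2-k+\frac12$. The coefficient therefore equals
\[
t^{3n/2-\bar k+1/2}F(1/t),
\]
where $F$ is a polynomial of degree at most $2n$.

\emph{Step 2: $F$ on a disc.} Let $t$ be complex with $|t|\ge\frac12$. In Lemma~\ref{lem:words} we may take $q_*=(1+o(1))|t|\bar q$ if $x\le L$. In all cases we may take $q_*=C_2|t|\bar q$, with $C_2\ge1$ independent of $L$. By \eqref{eq:hk}, for $x\le L$ the contribution of $P_k$ to $|F(1/t)|$ is at most
\[
\omega_n^{3n/2}\bigl[x^{1/2}(1+x)e^{-x}\bigr]^ne^{o(n)(1+x)} .
\]
For $x>L$ there is an extra factor $C_2^{3n/2}$, which is outweighed by $e^{-nx}$ once $L$ is large. The bracket has its maximum $2/e$ at $x=1$. Hence
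\begin{equation}\label{eq:disc}
\sup_{|\zeta|\le2}|F(\zeta)|\le\cM e^{o(n)} .
\end{equation}

\emph{Step 3: $F$ at the centre.} The value $F(0)$ comes from $P_{\bar k}$, in which every move must carry charge from $1$ to $0$. So $\cL_1$ may be replaced by the derivation $\cL_+$ with $\cL_+u_1=-\varkappa u_0$ and $\cL_+v_0=\varkappa v_1$, which annihilates all other letters. Put $w=\varkappa u_0v_1$, $\Delta=q_0-q_1$ and $\Sigma=q_0+q_1$. Then
\begin{gather*}
\cL_+\Delta=2w,\qquad\cL_+w=\cL_+\Sigma=\cL_+u_0=0,\\
\cL_0(u_0w^j)=\bigl((2j+1)\Delta+\Sigma\bigr)u_0w^j,\qquad\cL_0\Delta=\cL_0\Sigma=0 .
\end{gather*}
Every contribution is thus $u_0w^{\bar k}$ times a polynomial in $\Delta,\Sigma,\Omega$ with nonnegative coefficients. These three variables are positive at $t=1$.

We keep only the word $(\cL_0+\Omega)^n\cL_0^{n/2-3\bar k}(\cL_+\cL_0^2)^{\bar k}$. Applied to $u_0(w\Delta)^j$, the block $\cL_+\cL_0^2$ produces $u_0(w\Delta)^{j+1}$ with coefficient $2(j+2)(2j+1)^2\ge(j+1)^3$. At $t=1$ we have $\Delta\sim\bar q$, and $|w|$ is of order $\bar q/\sqrt{\ln n}$. Therefore
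\begin{equation}\label{eq:centre}
|F(0)|\ge|u_0|\,\bar k!^3\,(|w|\Delta)^{\bar k}(2\bar k\Delta)^{n/2-3\bar k}(2\bar k\Delta+\omega_n)^n\ge\cM e^{-o(n)} .
\end{equation}

\emph{Step 4: back to real values.} Fix $0<\theta<\frac12$. We use the two-constants theorem \cite[Section~4.3]{Ransford} in the disc $|\zeta|<2$ slit along $[1,1+\theta]$. It gives $h\in(0,1)$, depending only on $\theta$, such that
\[
|F(0)|\le\Bigl(\sup_{[1,1+\theta]}|F|\Bigr)^{h}\Bigl(\sup_{|\zeta|\le2}|F|\Bigr)^{1-h}.
\]
By \eqref{eq:disc} and \eqref{eq:centre}, the first supremum is at least $\cM e^{-o(n)}$. Expansion in Legendre polynomials bounds its square by $\theta^{-1}(2n+1)^2\int_1^{1+\theta}|F|^2$. So $\int_1^{1+\theta}|F|^2\ge\cM^2e^{-o(n)}$, uniformly in $y_0$, $y_1$ and the point of $\cG$.

For $t\le1$, the conditional density of $(\psi_0,\psi_1)$ given the other sites is at least $e^{-\gamma\bar q^\alpha-o(n)}=e^{-2n/\alpha-o(n)}$ at our points. This is immediate if $\beta=0$. If $\beta>0$, all terms of its exponent other than $\beta(q_0^2+q_1^2)$ are $O(q_0+q_1+\bar q)$, and $\bar q=O(\sqrt n)$.

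Apply Bessel's inequality in the two phases, and integrate over $y_0$, $y_1$ and $\cG$. Since $t^{3n}\ge e^{-3\theta n}$,
\[
\int_1^{1+\theta}\|P^{\omega_n/\zeta}\|_{L^2(\nu)}^2\,d\zeta\ge\cM^2e^{-2n/\alpha-3\theta n-o(n)} .
\]
Let $\theta\to0$ slowly with $n$. We obtain $t_n\to1$ such that, with $y=\omega/\omega_n$,
\begin{equation}\label{eq:tilted}
\int|y|^n|y+t_n|^{2n}\rho(d\omega)\ge4^ne^{-2pn-o(n)} .
\end{equation}

\emph{Step 5: locating the mass.} Put $g(y)=\ln|y|+2\ln|1+y|-2p|y|^{1/p}$. For $y>0$,
\[
yg'(y)=1+\frac{2y}{1+y}-2y^{1/p} .
\]
This vanishes at $y=1$, and it is strictly decreasing because $py^{1-1/p}\le1+y$. Also $g(-y)<g(y)$ for $y>0$. So $g$ has its unique maximum $g(1)=\ln4-2p$ at $y=1$, and it tends to $-\infty$ at $0$ and at infinity.

By \eqref{eq:upper}, $\rho(|\omega|\ge y\omega_n)\le\exp\{-(1-o(1))2pny^{1/p}\}$, uniformly for $y$ bounded away from $0$. The total mass of $\rho$ is bounded. Hence, for fixed $\theta>0$, the region $|y-1|>\theta$ contributes at most $e^{n(g(1)-c_\theta)}$ to \eqref{eq:tilted}, with $c_\theta>0$. The remaining region must supply the bound, and so
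\[
\rho\bigl([(1-\theta)\omega_n,(1+\theta)\omega_n]\bigr)\ge e^{-2pn-C\theta n-o(n)} .
\]
Given $\Omega$, take the least even $n$ with $(1-\theta)\omega_n\ge\Omega$. Since $\theta$ is arbitrary, $\rho([\Omega,\infty))\ge e^{-(1+o(1))\cR(\Omega)}$. Together with \eqref{eq:upper}, this proves Theorem~\ref{thm:spectrum}. \qed

\section*{Concluding summary}

The entropic lower bound of \cite{AS} holds for the Hamiltonian DNLSE, with the same constant $\sqrt2-1$. The adiabatic invariant conjectured in \cite{Iubini19} exists for the fully coupled lattice, and it freezes a tall breather uniformly in the volume. The proof of Theorem~\ref{thm:cond} shows how the two mechanisms are related. Entropy limits the total time spent at the neck, and the invariant makes each crossing long. The rate of crossings is bounded by the ratio of the two.

Our results do not exclude an exponential lifetime $e^{cb}$ for a breather. However, the background has spectral weight $e^{-(1+o(1))\cR(2b)}$ near the breather frequency, which is far larger than $e^{-cb}$. We conjecture that on a large lattice the logarithm of the lifetime is asymptotic to $\cR(2b)$. At infinite temperature and unit density this is $2\sqrt{b\ln b}$. The exponential fit of \cite{Iubini19} would then describe moderate masses, where resonances of low order dominate. We also conjecture that on lattices the term $N^{1/5}(\ln N)^{4/5}$ in Theorem~\ref{thm:cond} has the correct order. Either statement requires proving that typical trajectories do diffuse, and this remains open.

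\appendix

\section{Tails of the Gibbs measure (Lemma~\ref{lem:tail})}\label{app:tail}

For $\beta=0$ the occupations are exponential variables of rate $\eta$. Let $\beta>0$ and $m_k=\max_j\nu(q_j^k)$. Integrating $\partial_{\psi_j}(\psi_jq_j^ke^{-\beta H-\eta Q})$ gives
\[
(k+1)\nu(q_j^k)=2\beta\nu(q_j^{k+2})+\eta\nu(q_j^{k+1})-\beta\varkappa\sum_{l\sim j}\nu(q_j^k\psi_j\bar\psi_l).
\]
By H\"older's inequality, $2\beta m_{k+2}\le(k+1)m_k+Cm_{k+1}$ and $m_{k+1}^2\le m_km_{k+2}$. Hence
\[
\sqrt{m_{k+2}/m_k}\le\sqrt{(k+1)/2\beta}+C .
\]
By the ratio test, $\sum_k(\gamma')^km_{2k}/k!$ is bounded uniformly in the graph for $0<\gamma'<\beta$. \qed

\section{The areas near the neck (Proposition~\ref{prop:areas})}\label{app:areas}

Let $\PP$ be the Gibbs measure with $\beta=0$ and $\eta=1$. Under $\PP$ the occupations are independent exponential variables of mean one, and the phases are independent and uniform.

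\begin{lemma}[tilted bound with hopping]\label{lem:tilt}
There is $v_0$ such that, on any graph with $N'$ sites and degrees at most $D$,
\[
\mathbb E\bigl[e^{\xi(H-2N')};\ \max_jq_j\le v\bigr]\le e^{C\xi^2N'}
\]
for $v\ge v_0$ and $0\le\xi\le\xi_v:=v^{-1}-7v^{-2}\ln v$. For $-1/v_0\le\xi\le0$ the bound holds with $v=\infty$.
\end{lemma}

\begin{proof}
Integrate the phases one at a time, using $\mathbb Ee^{y\cos\phi}\le e^{y^2/4}$. This bounds the phase average of $e^{\xi H}$ by $e^{\xi'\sum_jq_j^2}$, where $\xi'=\xi+\varkappa^2D^2\xi^2$. In both ranges of $\xi$,
\[
\int_0^ve^{-q+\xi'q^2}dq\le1+2\xi'+\xi'^2\int_0^vq^4e^{-q+\max(\xi',0)q^2}dq .
\]
It remains to bound the last integral. If $\xi\le0$, then $\xi'\le0$ and this is clear. If $\xi\ge0$, then $\xi'v^2\le v-6\ln v$. The exponent is at most $-q/2$ on $[0,v/2]$. By convexity it is at most $\max(-v/4,-6\ln v)$ on $[v/2,v]$.
\end{proof}

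For a set $B$ of configurations, let $B^+$ consist of those obtained from a point of $B$ by changing at most nine amplitudes within the disc $\{q\le3\}$. Such a change moves each of $x_1,x_2,x_3$ by at most $3$.

\begin{lemma}[removing the constraints]\label{lem:compare}
Let $\cE=\{|H-\eps N|\le C\sqrt N\}$ with $C$ large. For $N$ large and every open set $B$,
\[
\mu(B)\le N^Ce^{a\sqrt N}\,\PP(B^+\cap\cE).
\]
\end{lemma}

\begin{proof}
The measure $\mu$ is proportional to $\tilde\mu=\delta(Q-N)\delta(H-\eps N)\,\PP$.

\emph{Total mass.} Let $x$ be the occupation of one fixed site. Write the other amplitudes as $\sqrt y\,\zeta$, with $\zeta$ on the unit sphere. Then $x$, its phase, $y$ and $\zeta$ are independent, and
\[
H=x^2+y^2h_1+yh_2+\sqrt{xy}\,h_3,
\]
where the $h_i$ depend only on $\zeta$ and the phase. Apply Chebyshev's inequality to $y$, to $\sum q_j^2$ and to the hopping terms. With probability at least $\frac12$ we get $h_1=2/N+O(N^{-3/2})$ and $h_2,h_3=O(N^{-1/2})$.

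On this event put $y=N-x$. For $a\sqrt N/2\le x\le2a\sqrt N$ we have $H=x^2+2N+O(\sqrt N)$ and $dH/dx=2x+O(1)$. So $H=\eps N$ has a simple root $x=a\sqrt N+O(1)$. The Gamma density of $y$ at $N-x$ is at least $c/\sqrt N$. Hence $\tilde\mu$ has mass at least $ce^{-a\sqrt N}/N$.

\emph{Mass of $B$.} Since $B$ is open,
\[
\tilde\mu(B)\le\liminf_{w\to0}\,(2w)^{-2}\,\PP\bigl(B,\ |Q-N|\le w,\ |H-\eps N|\le w\bigr).
\]
If $Q\le N+1$, at least $N/2$ sites have $q_j\le3$, and nine of them are pairwise non-adjacent. Fix these nine sites, at the cost of a factor $N^9$, and condition on all other amplitudes.

The nine contributions to $(Q,H)$ are then independent. Restricted to $q\le3$, each has a Fourier transform of the form
\[
\int_0^{2\pi}\frac{d\phi}{2\pi}\int_0^{\sqrt3}e^{i(k_1s^2+k_2s^4+k_2c(\phi)s)}\,2se^{-s^2}ds,
\]
with $c(\phi)$ real. We use van der Corput's lemma for polynomial phases \cite[Proposition~2.1]{SW}. It bounds an integral over a fixed interval, with $C^1$ amplitude and real phase $\sum_{j=1}^da_js^j$, by $C(\sum_j|a_j|)^{-1/d}$. So each transform is $O((1+|k_1|+|k_2|)^{-1/4})$, uniformly in $c(\phi)$. The product of nine of them is integrable on $\mathbb R^2$. The sum of the nine contributions therefore has a bounded density, and the conditional probability of our event is at most $Cw^2$.

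If this conditional probability is not zero, then every choice of the nine amplitudes in $\{q\le3\}$ gives a point of $B^+\cap\cE$. These choices have probability $(1-e^{-3})^9$. Thus $\tilde\mu(B)\le CN^9\,\PP(B^+\cap\cE)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:areas}]
On $\cE$ all occupations are $O(\sqrt N)$, because $H\ge\sum_j(q_j^2-Cq_j)$. So the hopping terms touching one or two given sites are $O(\sqrt N)$. We write $H'$ for the Hamiltonian with these sites removed. Choosing the sites costs a power of $N$. Recall that $\eps N=2N+2b^2$ and $2b=\sqrt2\,a\sqrt N$. The sum of two given occupations has density $se^{-s}$.

\emph{The condensate.} Let $0\le d\le a\sqrt N/2$ and $v=a\sqrt N-d$. Lemma~\ref{lem:tilt} with $\xi=\xi_v$ gives
\[
\PP(x_1\le v,\ \cE)\le N^Ce^{-a^2N/v}\le N^Ce^{-a\sqrt N-d}.
\]
Also $\PP(x_1+x_2\ge a\sqrt N+d)\le N^Ce^{-a\sqrt N-d}$. Taking for $d$ a large multiple of $\ln N$ and using Lemma~\ref{lem:compare} proves the first assertion.

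\emph{The set $\cN$.} On $\cN^+$ we have $x_1+x_2\ge2b-7\sigma$, which has probability at most $N^Ce^{-2b+7\sigma}$. This gives the bound on $\mu(\cN)$. It remains to show that $\PP(B_i^+\cap\cE)\le e^{-2b-cn}$ for $i=1,2$.

\emph{The set $B_2$.} On $B_2^+$ we have $x_1+x_2\ge2b-7\sigma$, and either $x_3\ge M/3$ or $x_1-x_2\ge M/3$. The first case has probability at most $N^Ce^{-2b+7\sigma-M/3}$. In the second, since $b\sigma=M^2/1000$,
\[
x_1^2+x_2^2\ge2b^2-14b\sigma+M^2/18\ge2b^2+M^2/25 .
\]
On $\cE$ this forces $H'-2(N-2)\le-M^2/30$. Apply Lemma~\ref{lem:tilt} with $\xi=-c_1M^2/N$ and $c_1$ small. This event has probability at most $e^{-cM^4/N}\le e^{-c'n}$, independently of the two removed sites. The total is at most $N^Ce^{-2b+7\sigma-c'n}$.

\emph{The set $B_1$.} On $B_1^+$ we have $x_1\le b-\sigma/2$. Suppose first that $x_2\le v:=b-n$. Condition on the value $x\le b$ of the largest occupation, and apply Lemma~\ref{lem:tilt} with $\xi=\xi_v$ to the other sites. The probability is at most
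\[
N^C\sup_{0\le x\le b}\exp\Bigl\{-x-\frac{2b^2-x^2}{v}\Bigr\}\le N^Ce^{-2b-n},
\]
because the exponent is convex in $x$ and at most $-2b-n$ at both ends.

Suppose next that $x_2>b-n$. Then $d=2b-x_1-x_2$ lies in $[\sigma,2n]$. The case $x_3>M$ has probability at most $N^Ce^{-2b+2n-M}$. Otherwise we use $2b^2-x_1^2-x_2^2\ge bd$, which on $\cE$ forces $H'-2(N-2)\ge bd/2$. Apply Lemma~\ref{lem:tilt} with $v=M$ and $\xi=c_1\sigma/b\le\xi_M$. For $c_1$ small the conditional probability is at most
\[
e^{-c_1\sigma d/2+Cc_1^2\sigma^2}\le e^{-c_1\sigma d/4}.
\]
The total is at most
\[
N^C\int_\sigma^{2n}e^{-2b+d-c_1\sigma d/4}\,\mathrm dd\le N^Ce^{-2b-c_1\sigma^2/8}.
\]
Since $\sigma^2=10^{-6}n$, all these bounds are at most $e^{-2b-cn}$.
\end{proof}

\end{document}
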